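\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\Ga{\Gamma}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\ZZ{\mathbb{Z}}
\def\rl{\mathbb{R}}
\def\esp{\mathbb{E}}
\def\ii{{\rm i}}
\def\hQ{\widehat Q}
\def\eps{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Pad\'e approximants of the Mittag-Leffler function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complete monotonicity; FKG inequality; Hyperbolic bounds; Legendre function; Mittag-Leffler function; Pad\'e approximant}
\subjclass[2020]{33E12; 41A21; 30C15; 60E15}

\begin{abstract}
We show that the two hyperbolic bounds for the Mittag-Leffler function on the negative half-line are the first terms of monotone sequences of optimal rational bounds. For $\a<1$, every two-point Pad\'e approximant with at least as many conditions at zero as at infinity exists, has no pole on the half-line and stays on one side of the function, with an explicit and geometrically small uniform error. We also prove that the diagonal Pad\'e approximants converge locally uniformly in the plane for all positive parameters, and we compute their exact rate on the negative half-line for $\a<1$.
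\end{abstract}

\maketitle

\section{Introduction}

The Mittag-Leffler function with parameters $\a,\beta>0$ is the entire function
$$E_{\a,\beta}(z)\;=\;\sum_{i\ge0}\frac{z^i}{\Ga(\beta+\a i)},\qquad z\in\CC.$$
Up to normalization, it is the case $m=1$ of the Kilbas-Saigo function $E_{\a,m,l}$. For $\a\in(0,1)$ it describes fractional relaxation, and it has the divergent expansion
\begin{equation}\label{Infty}
E_{\a,\beta}(-x)\;\sim\;\sum_{i\ge1}\frac{(-1)^{i-1}}{\Ga(\beta-\a i)\,x^{i}}\qquad\mbox{as }x\to+\infty.
\end{equation}
We refer to \cite{GKMR} for a general account. When $\beta>\a$, the transition between zero and infinity is controlled by the hyperbolic bounds
\begin{equation}\label{Hyp}
\frac{1}{1+\frac{\Ga(\beta-\a)}{\Ga(\beta)}\,x}\;\le\;\Ga(\beta)\,E_{\a,\beta}(-x)\;\le\;\frac{1}{1+\frac{\Ga(\beta)}{\Ga(\beta+\a)}\,x},\qquad x\ge0.
\end{equation}
For $\beta=1$ they were conjectured by Mainardi \cite{M} and proved by Simon \cite{S}. The general case is due to Boudabsa and Simon \cite{BS}. Both proofs use stochastic orderings.

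Mainardi found these bounds as Pad\'e approximants of degree one, and this raises the question of what happens in higher degree. A rational function is said to have type $(p,n)$ if its numerator and denominator have degrees at most $p$ and $n$. For $n\ge1$ and $0\le k\le n$, the two-point Pad\'e approximant $R_{n,k}$ is the function of type $(n-1,n)$, if there is one, such that
\begin{equation}\label{Two}
E_{\a,\beta}(-x)-R_{n,k}(x)\;=\;\begin{cases}O(x^{n+k})&\mbox{as }x\to0,\\ O(x^{k-n-1})&\mbox{as }x\to+\infty.\end{cases}
\end{equation}
It reproduces $n+k$ terms of the power series and $n-k$ terms of (\ref{Infty}). The two sides of (\ref{Hyp}) correspond to $R_{1,0}$ and $R_{1,1}$. Under the name of global Pad\'e approximants, these functions are a common tool for evaluating $E_{\a,\beta}$ at scalar and matrix arguments - see \cite{W, AO, ZC, SFK, Mc}. Their justification has been numerical. To our knowledge, their existence, the absence of positive poles (which is part of the definition in \cite{SFK}) and their convergence have not been proved. The classical theory giving such properties concerns Stieltjes functions \cite{BG}, and a non-constant entire function is never of this kind. The present paper settles these questions, together with the corresponding ones for the usual Pad\'e approximants.

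Section 2 contains the main tool. We locate all the zeros of certain alternating sums of reciprocal Gamma functions, and deduce two complete monotonicity properties. The method, which compares sign changes on a lattice with a count by Rouch\'e's theorem, goes back to Hurwitz and P\'olya \cite{P}.

In Section 3, we prove that for $\a\in(0,1)$ and $\beta>\a$ all the approximants $R_{n,k}$ exist, have a denominator with positive coefficients, and satisfy
$$0\;<\;(-1)^k\bigl(E_{\a,\beta}(-x)-R_{n,k}(x)\bigr)\;\le\;\a^n\,\frac{k!\,(n-k)!}{\Ga(n+\beta)},\qquad x>0.$$
This is Theorem \ref{Bounds}. In particular, (\ref{Hyp}) is the first step of the enclosure
$$R_{1,0}(x)\,<\,R_{2,0}(x)\,<\,\cdots\,<\,E_{\a,\beta}(-x)\,<\,\cdots\,<\,R_{2,1}(x)\,<\,R_{1,1}(x),$$
which closes geometrically fast on the whole half-line. Quadrature of the Hankel integral is another source of rapidly convergent rational approximations \cite{Mc}, but it gives no one-sided bounds. For $\a=1/2$ and $\beta=1$, that is for the Mills ratio, some bounds of degree two appear in \cite{GU}, along with those coming from Laplace's continued fraction.

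Section 4 deals with the usual Pad\'e approximants $[p/n]$ at the origin. For a general entire function the diagonal $[n/n]$ converges in capacity, but spurious poles may destroy pointwise convergence - see Chapter 6 in \cite{BG}. Convergence holds almost everywhere when the order is less than two \cite{E}. It is locally uniform for the exponential function by Pad\'e's theorem, and more generally for P\'olya frequency series \cite{AE}. As for $E_{\a,\beta}$, the case where $n$ is fixed is covered by \cite{L}, and the case $\a=1$ by \cite{SS}. Results of Dzyadyk on the trigonometric functions were partly extended to general parameters by Golub and Chip, as reported in \cite{G}, where the asymptotics of the error of $[n-1/n]$ are announced for $\a>1$. We know of no result on uniform convergence of the diagonal for $\a<1$, where the order $1/\a$ exceeds one. Theorem \ref{Plane} gives, for all $\a,\beta>0$ and $n\le p+1$, a pole-free disc whose radius is optimal up to a factor two, and locally uniform convergence in $\CC$. The decisive estimate comes from the FKG inequality.

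In Section 5, we return to the negative half-line and to $\a<1$. Theorem \ref{Rate} shows that the uniform error of $[n/n]$ decays at the exact geometric rate $\tan^2(\theta/2)$, where $\theta$ is the first positive zero of the Legendre function $P_{1/\a}(\cos\theta)$. The classical facts used in the proofs are stated in an Appendix, and are quoted as (A1)--(A6).

\section{Zeros of sums of reciprocal Gamma functions}

With a polynomial $Q(x)=q_0+q_1x+\cdots+q_nx^n$ we associate the entire function
$$\hQ(s)\;=\;\sum_{j=0}^n\frac{(-1)^jq_j}{\Ga(s-\a j)}\cdot$$
Its relevance is that for $i\ge n$, the coefficient of $(-x)^i$ in $Q(x)E_{\a,\beta}(-x)$ equals $\hQ(\beta+\a i)$. Notice also that the transform of $xQ(x)$ is $-\hQ(s-\a)$.

\begin{prop}\label{Zeros}
Let $\a\in(0,1)$, $n\ge1$ and $d=(1-\a)n$. Suppose that $q_0,\ldots,q_n>0$ and that $\hQ$ vanishes at $n$ distinct points $\sigma_1,\ldots,\sigma_n>0$. Then the zeros of $\hQ$, listed with multiplicity, are $\sigma_1,\ldots,\sigma_n,-z_0,-z_1,\ldots$, where
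$$i\;\le\;z_i\;\le\;i+d\qquad\mbox{for every }i\ge0.$$
\end{prop}

\begin{proof}
Call $Q$ generic if $\hQ(-x)\ne0$ for every $x\ge0$ in $\ZZ\cup(d+\ZZ)$. Since $1/\Ga(-x)$ and $1/\Ga(-x-\a)$ never vanish together, this excludes countably many hyperplanes of coefficients. We shall prove that if a generic $Q$ has positive coefficients, and if $\hQ$ has at least $n$ zeros outside $(-\infty,0]$, then it has exactly $n$ such zeros and the other ones satisfy $i<z_i<i+d$. The proposition follows by approximation, because by Hurwitz's theorem this hypothesis is stable under small perturbations and the zeros pass to the limit.

Let $H$ be the integer such that $H<d\le H+1$, and fix $r\in(H+1,d+1)$. For $j<n$, the quotient $\Ga(s-\a n)/\Ga(s-\a j)$ tends to zero uniformly on the circles $|s|=K+r$ as the integer $K$ tends to infinity. For $\Re(s)\ge0$ this is Stirling's formula. For $\Re(s)\le0$ we apply the same formula to
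$$\frac{\Ga(s-\a n)}{\Ga(s-\a j)}\;=\;\frac{\sin\pi(s-\a j)}{\sin\pi(s-\a n)}\times\frac{\Ga(1-s+\a j)}{\Ga(1-s+\a n)},$$
where the first factor is bounded since $r-d\notin\ZZ$. The zeros of $1/\Ga(s-\a n)$ are the points $-d-l$ with $l\ge-n$. By Rouch\'e's theorem, for $K$ large,
\begin{equation}\label{Count}
\hQ\mbox{ has exactly $n+K+1$ zeros in }\{|s|<K+r\}.
\end{equation}

For $\varphi\in\{0,d\}$ and $x\ge0$, set
$$w_\varphi(x)\;=\;\sum_{j=0}^nq_j\sin\bigl(\pi(\varphi-(1-\a)j)\bigr)\,\Ga(1+x+\a j).$$
The sequence of sines has at most $H$ sign changes, since $(0,d)$ contains $H$ integers. By (A2), the function $w_\varphi$ has at most $H$ sign changes on $[0,\infty)$. Moreover, the reflection formula gives
\begin{equation}\label{Lattice}
\pi\,\hQ(-x)\;=\;(-1)^{l+1}w_\varphi(x)\qquad\mbox{if $x=\varphi+l\ge0$ with }l\in\ZZ.
\end{equation}

Take first $\varphi=0$. By (\ref{Lattice}), $\hQ(-x)$ changes sign on at least $K+1$ of the intervals $(l,l+1)$, $0\le l\le K+H$. Together with the $n$ zeros outside $(-\infty,0]$, this exhausts (\ref{Count}). Hence there are exactly $n$ zeros outside $(-\infty,0]$, and each interval $(l,l+1)$ contains at most one zero of $\hQ(-x)$, counted with multiplicity. Denoting the latter by $z_0<z_1<\cdots$, we get $z_i>i$. Since non-real zeros come in pairs and $\hQ$ has the sign $(-1)^n$ near $+\infty$, we also get $\hQ(0)>0$.

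Take now $\varphi=d$. Set $x_l=d+l>0$ for $l\ge-H$ and $x_{-H-1}=0$, and let $\epsilon_l$ be the sign of $(-1)^{l+1}\hQ(-x_l)$. By (\ref{Lattice}), the sequence $(\epsilon_l)_{l\ge-H-1}$ has at most $H+1$ sign changes. Its first term is $(-1)^H$. It is eventually equal to $1$, because in $w_d$ the term $j=n$ vanishes and the term $j=n-1$ is positive and dominant. By parity, there are at most $H$ sign changes. Therefore $\hQ(-x)$ changes sign on at least $i+1$ of the $i+H+1$ intervals $(x_l,x_{l+1})$ lying in $(0,i+d)$, which means that $z_i<i+d$.
\end{proof}

Each of the two inequalities for $z_i$ translates into a complete monotonicity (CM) property.

\begin{coro}\label{Meas}
Under the assumptions of Proposition \ref{Zeros}, there is a non-zero measure $\eta$ on $(0,1)$ such that
$$\hQ(s)\;=\;\frac{q_n}{\Ga(s)}\,\prod_{j=1}^n(\sigma_j-s)\int_0^1t^{s-1}\,\eta(dt)\quad\mbox{for }s>0,\qquad\mbox{and}\qquad 0\,\le\,\eta(dt)\,\le\,\frac{(1-t)^{d-1}}{\Ga(d)}\,dt.$$
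\end{coro}

\begin{proof}
The functions
$$h(s)\;=\;\frac{\Ga(s)\,\hQ(s)}{q_n\prod_j(\sigma_j-s)}\qquad\mbox{and}\qquad\bar h(s)\;=\;\frac{\Ga(s)}{\Ga(s+d)}\;=\;\int_0^1t^{s-1}\,\frac{(1-t)^{d-1}}{\Ga(d)}\,dt$$
are both equivalent to $s^{-d}$ at $+\infty$, and both positive on $(0,\infty)$. Since $\hQ$ has order at most one, Hadamard's factorization gives
$$-\frac{h'(s)}{h(s)}\;=\;c\,+\,\sum_{i\ge0}\left(\frac1{s+i}-\frac1{s+z_i}\right).$$
The series converges absolutely and tends to zero at $+\infty$, so that $h(s)\sim s^{-d}$ forces $c=0$. Its terms are CM because $z_i\ge i$, and hence $h$ is CM. In the same way,
$$-\bigl(\log(\bar h/h)\bigr)'(s)\;=\;\sum_{i\ge0}\left(\frac1{s+z_i}-\frac1{s+i+d}\right)$$
is CM because $z_i\le i+d$. Thus $\bar h/h$ is CM with limit $1$ at infinity, and $\bar h-h=h\,(\bar h/h-1)$ is CM. It remains to apply Bernstein's theorem to $h$ and to $\bar h-h$.
\end{proof}

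\section{Uniform rational bounds}

From now on we write $f(x)=E_{\a,\beta}(-x)$. The denominators are built with one of the Frobenius identities of the Pad\'e table. For $b>0$, set $Q_{0,b}=1$ and
\begin{equation}\label{Rec}
Q_{n+1,b}(x)\;=\;Q_{n,b+\a}(x)\,+\,u_{n,b}\,x\,Q_{n,b}(x),\qquad u_{n,b}\;=\;\frac{\hQ_{n,b+\a}(b+\a)}{\hQ_{n,b}(b)},
\end{equation}
as long as no division by zero occurs. Then $\hQ_{n+1,b}(s)=\hQ_{n,b+\a}(s)-u_{n,b}\,\hQ_{n,b}(s-\a)$, and by induction
\begin{equation}\label{Van}
Q_{n,b}(0)=1\qquad\mbox{and}\qquad\hQ_{n,b}(b+\a j)=0\quad\mbox{for }j=1,\ldots,n.
\end{equation}
For $n\ge1$, $k\ge0$ and $b=\beta+\a(k-1)>0$, we define
\begin{equation}\label{DefR}
R_{n,k}(x)\;=\;f(x)\,-\,\frac1{Q_{n,b}(x)}\sum_{i\ge n+k}\hQ_{n,b}(\beta+\a i)\,(-x)^i.
\end{equation}
By (\ref{Van}) one has $\hQ_{n,b}(\beta+\a i)=0$ for $k\le i<n+k$. Hence $Q_{n,b}R_{n,k}$ is a polynomial of degree less than $\max(n,k)$. All this is valid for any $\a>0$, provided that $Q_{n,b}$ is defined.

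\begin{lem}\label{Pos}
If $\a\in(0,1)$, then $Q_{n,b}$ is defined for all $n\ge0$ and $b>0$. It has degree $n$ and positive coefficients.
\end{lem}

\begin{proof}
Suppose that this holds at rank $n$ for every $b>0$. Then $\hQ_{n,b}(b)>0$ for every $b>0$. This is clear if $n=0$, and otherwise it follows from (\ref{Van}) and Corollary \ref{Meas} with $\sigma_j=b+\a j$. Hence $u_{n,b}>0$, and (\ref{Rec}) gives the claim at rank $n+1$.
\end{proof}

The main result of the paper is the following.

\begin{theo}\label{Bounds}
Let $\a\in(0,1)$, $\beta>0$, $n\ge1$ and $0\le k\le n$, with $\beta>\a$ if $k=0$. Then $R_{n,k}$ is the unique rational function of type $(n-1,n)$ satisfying {\em(\ref{Two})}. It has a denominator with positive coefficients, and
$$0\;<\;(-1)^k\bigl(E_{\a,\beta}(-x)-R_{n,k}(x)\bigr)\;\le\;\a^n\,\frac{k!\,(n-k)!}{\Ga(n+\beta)}$$
for every $x>0$. For fixed $k$ and $x$, the middle term is strictly decreasing in $n$.
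\end{theo}

\begin{proof}
Set $c=\beta+\a k>\a$, $b=c-\a$ and $d=(1-\a)n$. Let $q_n$ be the leading coefficient of $Q_{n,b}$, and let $\eta$ be the measure given by Corollary \ref{Meas}. For every $l\ge n$,
$$\hQ_{n,b}(c+\a l)\;=\;q_n(-\a)^n\,\frac{l!}{(l-n)!\,\Ga(c+\a l)}\int_0^1t^{c+\a l-1}\,\eta(dt).$$
Inserting this in (\ref{DefR}) with $i=k+l$, we obtain the representation
\begin{equation}\label{Rem}
(-1)^k\bigl(f(x)-R_{n,k}(x)\bigr)\;=\;\a^nx^k\,\frac{q_nx^n}{Q_{n,b}(x)}\int_0^1t^{c+\a n-1}\,E^{(n)}_{\a,c}(-xt^\a)\,\eta(dt).
\end{equation}
The integrand is positive by (A1), which gives the first inequality. Observe for later use that the condition $k\le n$ has played no role so far.

If $\eta$ is replaced by the larger measure $(1-t)^{d-1}dt/\Ga(d)$, the integral becomes $E^{(n)}_{\a,c+d}(-x)$, by termwise integration. Since $q_nx^n\le Q_{n,b}(x)$, we deduce
\begin{equation}\label{Point}
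|f(x)-R_{n,k}(x)|\;\le\;\a^nx^k\,E^{(n)}_{\a,c+d}(-x).
\end{equation}
By (A1) again, $E^{(j)}_{\a,c+d}(-x)=\int y^je^{-xy}\,\kappa(dy)$ for every $j\ge0$, with one and the same positive measure $\kappa$. The inequality $(xy)^ke^{-xy}\le k!$ yields
$$x^kE^{(n)}_{\a,c+d}(-x)\;\le\;k!\,E^{(n-k)}_{\a,c+d}(0)\;=\;\frac{k!\,(n-k)!}{\Ga(c+d+\a(n-k))}\;=\;\frac{k!\,(n-k)!}{\Ga(n+\beta)},$$
and the second inequality follows. Similarly, $x^nE^{(n)}_{\a,c+d}(-x)\le2^nn!\,E_{\a,c+d}(-x/2)=O(1/x)$. By (\ref{Point}), both conditions in (\ref{Two}) are therefore fulfilled. The difference of two solutions of (\ref{Two}) has a numerator which is divisible by $x^{n+k}$ and has degree at most $2n+(k-n-1)$, so that it vanishes.

The same count shows that
$$R_{n+1,k}(x)-R_{n,k}(x)\;=\;\frac{C\,x^{n+k}}{Q_{n,b}(x)\,Q_{n+1,b}(x)}$$
for some constant $C$. This constant is the coefficient of $x^{n+k}$ in $f-R_{n,k}$, and $(-1)^kC>0$ by (\ref{Rem}). This proves the monotonicity.
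\end{proof}

\begin{rem}
(a) The bounds are optimal, in the sense that no other function of type $(n-1,n)$ lies between $R_{n,k}$ and $f$ on $(0,\infty)$. Indeed, such a function would satisfy (\ref{Two}). The condition $k\ge0$ cannot be dropped: the function of type $(0,1)$ which matches two terms of (\ref{Infty}) has a positive pole when $\a<\beta<2\a$.

\smallskip

(b) For $\beta=1$ the error bound reads $\a^n/\binom nk$. For $k<n$, using $k+1$ instead of $k$ after (\ref{Point}) gives also
$$x\,|f(x)-R_{n,k}(x)|\;\le\;\a^n\,\frac{(k+1)!\,(n-k-1)!}{\Ga(n+\beta-\a)}\cdot$$
If $\beta>\a$, then $1/f(x)\le\Ga(\beta)+\Ga(\beta-\a)x$, and the relative error is geometrically small on $[0,\infty)$ as well.

\smallskip

(c) For $\beta>\a$, the approximant of \cite{ZC} is $R_{2,0}$, and those of degree four in \cite{SFK} are $R_{4,0}$, $R_{4,1}$ and $R_{4,2}$. By the spectral theorem, the error bound of Theorem \ref{Bounds} holds for the norm of $E_{\a,\beta}(-t^\a A)-R_{n,k}(t^\a A)$, for every $t\ge0$ and every non-negative self-adjoint operator $A$.

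\smallskip

(d) The sign rule is not a consequence of complete monotonicity alone, and it fails for some of the CM Kilbas-Saigo functions $E_{\a,m,m-1}(-x)$ studied in \cite{BS}. For a series $\sum c_i(-x)^i$, the error of the Pad\'e approximant of type $(1,2)$ is equivalent to $(\Delta_3/\Delta_2)\,x^4$ at zero, where $\Delta_n=\det(c_{i+j})_{0\le i,j<n}$. As $m\to\infty$, the coefficients of $E_{\a,m,m-1}((\a m)^\a z)$ tend to those of the Le Roy function, $c_i=(i!)^{-\a}$. For the latter $\Delta_2<0$, whereas
$$\Delta_3\;=\;\a^2\bigl(\log2\,\log(4/3)-\log^2(3/2)\bigr)+O(\a^3)$$
is positive for small $\a$. Hence, for $\a$ small and $m$ large, the analogue of $R_{2,2}$ is not a lower bound.
\end{rem}

\section{Convergence in the complex plane}

In this section $\a$ is any positive number. For $a>0$, let $\esp_{n,a}$ denote expectation for the probability on $\{0<t_1<\cdots<t_n<1\}$ with density
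\begin{equation}\label{Gas}
\frac1{Z_{n,a}}\,\prod_{i<j}\bigl(t_j^\a-t_i^\a\bigr)\bigl((1-t_i)^\a-(1-t_j)^\a\bigr)\;\prod_{i=1}^nt_i^{a-1}(1-t_i)^{\a-1}.
\end{equation}
This is a biorthogonal ensemble in the sense of \cite{B}. We also set
$$X=\prod_{i=1}^nt_i^\a,\qquad Y=\prod_{i=1}^n(1-t_i^\a),\qquad D_n(b)=\det\left(\frac1{\Ga(b+\a(i-j))}\right)_{0\le i,j<n},$$
with $X=Y=D_0=1$ if $n=0$. In the next lemma, the use of the Beta integral to show that $D_n(b)\neq0$ is in the spirit of Dzyadyk's generalized moment representations, and we do not claim it as new. The point is the upper bound on $u_{n,b}$, which does not depend on $n$.

\begin{lem}\label{Corr}
Let $n\ge0$ and $b>\a n$. Then $Q_{n+1,b}$ is defined, has degree $n+1$ and positive coefficients, and
\begin{equation}\label{Rec2}
Q_{n+1,b}(x)\;=\;Q_{n+1,b+\a}(x)+v_{n,b}\,x\,Q_{n,b}(x)\qquad\mbox{with}\qquad0<v_{n,b}<u_{n,b}\le\frac{\Ga(b)}{\Ga(b+\a)}\cdot
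\end{equation}
\end{lem}

\begin{proof}
Write $b=a+\a n$. For $i\ge0$ and $0\le j<n$, one has
$$\frac{\Ga(a+\a i)\,\Ga(\a(n-j))}{\Ga(b+\a(i-j))}\;=\;\int_0^1t^{\a i}\,(1-t)^{\a(n-1-j)}\;t^{a-1}(1-t)^{\a-1}\,dt.$$
Andr\'eief's identity (A3) and the Vandermonde determinant give
\begin{equation}\label{Det}
D_n(b)\;=\;\frac{Z_{n,a}}{\prod_{i=0}^{n-1}\Ga(a+\a i)\,\Ga(\a+\a i)}\;>\;0.
\end{equation}
In $D_{n+1}(b)$, multiply row $i$ by $\Ga(a+\a i)$, so that the last column consists of ones. Subtract from each row but the last one the following row, and expand along the last column. The above integrals acquire the factor $1-t^\a$, whence $\Ga(b)D_{n+1}(b)=D_n(b)\,\esp_{n,a}[Y]$. If $Q_{n,b}$ is defined, then (\ref{Van}) and Cramer's rule imply
\begin{equation}\label{Val}
\hQ_{n,b}(b)\;=\;\frac{D_{n+1}(b)}{D_n(b)}\;=\;\frac{\esp_{n,a}[Y]}{\Ga(b)}\;>\;0.
\end{equation}
By induction on $n$, we see that $u_{n,b}>0$ and that $Q_{n+1,b}$ is defined, with degree $n+1$ and positive coefficients. Moreover,
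$$u_{n,b}\;=\;\frac{\Ga(b)}{\Ga(b+\a)}\times\frac{\esp_{n,a+\a}[Y]}{\esp_{n,a}[Y]}\;=\;\frac{\Ga(b)}{\Ga(b+\a)}\times\frac{\esp_{n,a}[XY]}{\esp_{n,a}[X]\,\esp_{n,a}[Y]}\cdot$$
Since $X$ is increasing and $Y$ is decreasing, the last factor is at most one by the FKG inequality (A4).

Finally, let $v_{n,b}=\hQ_{n+1,b+\a}(b+\a)/\hQ_{n,b}(b)$, which is positive by (\ref{Val}). Both sides of the identity in (\ref{Rec2}) have constant term $1$ and degree at most $n+1$, and their transforms vanish at $b+\a,\ldots,b+\a(n+1)$. They coincide because $D_{n+1}(b)\ne0$. Comparing the leading coefficients with those in (\ref{Rec}) shows that $v_{n,b}<u_{n,b}$.
\end{proof}

The Pad\'e approximant $[p/n]$ of $E_{\a,\beta}$ is the function of type $(p,n)$ such that $E_{\a,\beta}(z)-[p/n](z)=O(z^{p+n+1})$ at zero. For $1\le n\le p+1$, Lemma \ref{Corr} and (\ref{DefR}) show that it exists and equals $R_{n,p+1}(-z)$. We set
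$$\lambda_p\;=\;\frac{\Ga(\beta+\a(p+1))}{\Ga(\beta+\a p)}\;\sim\;(\a p)^\a\qquad\mbox{as }p\to\infty.$$

\begin{theo}\label{Plane}
Let $\a,\beta>0$ and $1\le n\le p+1$. Then $[p/n]$ has no pole in $\{|z|<\lambda_p/2\}$, and
$$\bigl|E_{\a,\beta}(z)-[p/n](z)\bigr|\;\le\;\frac{|z|^p}{\Ga(\beta+\a p)}\left(\frac{3|z|}{\lambda_p}\right)^{n+1}\qquad\mbox{for }|z|\le\lambda_p/4.$$
In particular, $[p/n]\to E_{\a,\beta}$ locally uniformly in $\CC$ as $p\to\infty$, uniformly in $n\le p+1$.
\end{theo}

\begin{proof}
We deduce a zero-free region from the recurrences, in the manner of Worpitzky and of Saff and Varga \cite{SV}. Set $b=\beta+\a p$, $x=-z$ and $\tau=|x|/\lambda_p<1/2$, and let $y_j=Q_{j,b}(x)/Q_{j,b+\a}(x)$. For $j<n$, writing $u=u_{j,b}$ and $v=v_{j,b}$, we have by (\ref{Rec}) and (\ref{Rec2})
$$\frac{Q_{j+1,b}(x)}{Q_{j,b+\a}(x)}=1+uxy_j,\qquad\frac{Q_{j+1,b+\a}(x)}{Q_{j,b+\a}(x)}=1+(u-v)xy_j,\qquad y_{j+1}=1+\frac{vxy_j}{1+(u-v)xy_j}\cdot$$
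Suppose that $Q_{j,b+\a}(x)\ne0$ and $|y_j|\le1/(1-\tau)$, which is true for $j=0$. Then $|uxy_j|\le\tau/(1-\tau)<1$ by Lemma \ref{Corr}, so that $|1+(u-v)xy_j|\ge v/u$. Hence $Q_{j+1,b+\a}(x)\ne0$ and $|y_{j+1}|\le1+|uxy_j|\le1/(1-\tau)$. By induction, we obtain
\begin{equation}\label{Low}
|Q_{n,b}(x)|\;\ge\;\left(\frac{1-2\tau}{1-\tau}\right)^n\;>\;0,
\end{equation}
which is the first assertion.

The log-convexity of $\Ga$ has two consequences. First, $\Ga(s)/\Ga(s+\a)$ decreases in $s$, so that (\ref{Rec}) and Lemma \ref{Corr} give $Q_{n,b}(\lambda_p)\le2^n$. Second, $1/\Ga(\beta+\a l)\le\lambda_p^{p-l}/\Ga(b)$ for every integer $l\ge0$. For $i\ge n$, it follows that
$$|\hQ_{n,b}(\beta+\a i)|\;\le\;\frac{\lambda_p^{p-i}\,Q_{n,b}(\lambda_p)}{\Ga(b)}\;\le\;\frac{2^n\lambda_p^{p-i}}{\Ga(b)}\cdot$$
The series in (\ref{DefR}), with $k=p+1$, is thus bounded by $2^n|x|^p\tau^{n+1}/((1-\tau)\Ga(b))$. For $\tau\le1/4$ the lower bound in (\ref{Low}) is at least $(2/3)^n$, and the estimate follows.
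\end{proof}

\begin{rem}
The approximant $[p/1]$ has a pole at $\lambda_p$. The radius $\lambda_p/2$ can therefore be improved at most by a factor two.
\end{rem}

\section{The exact rate on the negative half-line}

We assume again that $\a\in(0,1)$, and we set $\nu=1/\a$ and
$$\eps_n\;=\;\sup_{x\ge0}\,\bigl|E_{\a,\beta}(-x)-[n/n](-x)\bigr|.$$
For the exponential function, the corresponding supremum equals one for every $n$. Our first step is an exact formula in terms of the ensemble (\ref{Gas}).

\begin{lem}\label{Exact}
For every $\beta>0$ and $n\ge1$, one has $\Ga(\beta)\,\eps_n=\esp_{n,\beta}[Y]/\esp_{n,\beta}[X]$.
\end{lem}

\begin{proof}
Let $b=\beta+\a n$. By (\ref{Rem}), $f(x)$ lies between $R_{n,n}(x)$ and $R_{n,n+1}(x)=[n/n](-x)$. The difference of these two functions has the form $Cx^{2n}/(Q_{n,b-\a}(x)Q_{n,b}(x))$, and its modulus increases on $(0,\infty)$. Since $f$ and $R_{n,n}$ vanish at infinity, we get $\eps_n=|R_{n,n+1}(\infty)|=\hQ_{n,b}(b)/q_n$, where $q_n$ is the leading coefficient of $Q_{n,b}$. By (\ref{Rec}), (\ref{Val}) and (\ref{Det}),
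$$q_n\;=\;\prod_{j=0}^{n-1}u_{j,b}\;=\;\frac{D_n(b+\a)}{D_n(b)}\;=\;\frac{\Ga(\beta)}{\Ga(b)}\,\esp_{n,\beta}[X],$$
and we conclude with (\ref{Val}).
\end{proof}

We next construct the equilibrium measure of (\ref{Gas}). Conformal maps were used for a similar purpose in \cite{CR}, for the Muttalib-Borodin ensemble. Here the relevant map is a Schwarz-Christoffel integral.

\begin{lem}\label{Equi}
The function $\theta\mapsto P_\nu(\cos\theta)$ has a smallest positive zero $\theta$, and $\theta<\theta_*=\pi/(\nu+1)$. There is a probability $\mu$ on $[0,1]$, symmetric about $1/2$ and with a density which is $O((t(1-t))^{-1/(1+\a)})$, such that $U(t)=\int\log|t^\a-s^\a|\,\mu(ds)$ has the following properties:
$$U(t)+U(1-t)\mbox{ is constant on }[0,1],\qquad\mbox{and}\qquad U(1)-U(0)=\log\tan^2(\theta/2).$$
\end{lem}

\begin{proof}
For $0<\theta\le\theta_*$, let $g(w)=\sqrt{1-we^{-\ii\theta}}\sqrt{1-we^{\ii\theta}}$ with principal branches, the values on the half-line $\arg w=\theta$ being limits from larger arguments. Let
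$$S(w)\;=\;-\int_0^w\frac{\xi^\nu}{g(\xi)}\,d\xi.$$
Integrating along $[0,1]$ and then along the unit circle, we deduce from (A5) that $\Im\,S(e^{\ii\theta})=-\frac\pi2P_\nu(\cos\theta)$. For $\phi\in[\theta,\theta_*]$, the argument of $\partial_rS(re^{\ii\phi})$ is
\begin{equation}\label{Arg}
(\nu+1)\phi-\pi-\tfrac12\arg\bigl(1-re^{\ii(\phi-\theta)}\bigr)-\tfrac12\arg\bigl(1-re^{\ii(\phi+\theta)}\bigr).
\end{equation}
Since $\theta_*<\pi/2$, this is strictly increasing in $r$, from $(\nu+1)\phi-\pi\in(-\pi,0]$ to $\nu\phi\in(0,\pi)$. In particular, $\Im\,S>0$ on the half-line $\phi=\theta_*$. Taking $\theta=\theta_*$, we get $P_\nu(\cos\theta_*)<0$, and the first assertion follows since $P_\nu(1)=1$. From now on $\theta$ is the first zero, so that $S(e^{\ii\theta})$ is real.

For $\phi\in[\theta,\theta_*)$, (\ref{Arg}) shows that $r\mapsto\Im\,S(re^{\ii\phi})$ first decreases and then increases to $+\infty$. It has a unique positive zero $r(\phi)$, where it changes sign. The value of $S$ at this point is positive, since the directions (\ref{Arg}) fill an angle of opening less than $\pi$ containing the positive half-line. By continuity of $S$, the function $r(\phi)$ is continuous, $r(\theta)=1$, and $r(\phi)\to0$ as $\phi\to\theta_*$. We obtain an arc $\Lambda$ from $0$ to $e^{\ii\theta}$ on which $S$ is real. Since $S'\neq0$ at its interior points, $S$ increases strictly along $\Lambda$, from $0$ to some value $L/2$.

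Let $\HH$ be the upper half-plane, $\rho=\tan^2(\theta/2)$, and
$$\psi(\zeta)\;=\;\frac{(\zeta+1)(\zeta-\rho)}{(1+\rho)\,\zeta},\qquad T(\zeta)\;=\;\frac1L\int_{-1}^\zeta\psi(\xi)^\nu\,\frac{d\xi}\xi,\qquad\zeta\in\overline\HH\setminus\{0\}.$$
Here $\Im\,\psi(\zeta)$ has the sign of $\Im\,\zeta$, and we take $\arg\psi\in[0,\pi]$. The function $\zeta(w)=\frac{1+\rho}2(w-\cos\theta-g(w))$ is a branch of $\psi^{-1}$. It satisfies $\zeta(0)=-1$, $\zeta(e^{\ii\theta})=\ii\sqrt\rho$ and $d\zeta/\zeta=-dw/g(w)$, whence $T(\zeta(w))=S(w)/L$. The image of $\Lambda$ is therefore a path $\gamma(t)$, $0\le t\le1/2$, from $-1$ to $\ii\sqrt\rho$, with $T(\gamma(t))=t$. The involution $\zeta\mapsto-\rho/\zeta$ fixes $\ii\sqrt\rho$ and preserves $\psi$, so that $T(\zeta)+T(-\rho/\zeta)=1$. Setting
\begin{equation}\label{Sym}
\gamma(1-t)\;=\;-\rho/\gamma(t),
\end{equation}
we extend $\gamma$ to a path from $-1$ to $\rho$ with $T(\gamma(t))=t$ on $[0,1]$. On $(0,1)$ this path lies in $\HH$, where $T'\ne0$. Hence it is smooth, with $\gamma'/\gamma=L\,\psi(\gamma)^{-\nu}$. As $\psi(\gamma)\in\Lambda$ and $\nu\theta_*<\pi$, the argument of $\gamma$ decreases strictly, from $\pi$ to $0$. We define $\mu$ by
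$$\mu([t,1])\;=\;\frac1\pi\,\arg\gamma(t).$$
It is symmetric by (\ref{Sym}). Its density is at most $L|\psi(\gamma)|^{-\nu}/\pi$, and the announced estimate follows from $|S(w)|\sim|w|^{\nu+1}/(\nu+1)$ at zero.

Let $\Omega$ be the unbounded component of $\HH\setminus\gamma$, and let us follow $T$ along its boundary. On $(-\infty,-1)$, the argument of $T$ is constant and its modulus decreases from $\infty$ to $0$. At $-1$ the domain has an angle $\pi-\theta_*$, and $T(\zeta)\sim-(\zeta+1)^{\nu+1}/(L(\nu+1))$, so that the argument decreases by $\pi\nu$. Along $\gamma$ and then $[\rho,\infty)$, the function $T$ increases from $0$ to $\infty$. At infinity, $T$ is equivalent to a positive multiple of $\zeta^\nu$, and the argument increases by $\pi\nu$. By the argument principle, $T$ has no zero in $\Omega$. The branch of $T^\a$ which is positive on $\gamma$ maps $\partial\Omega$ increasingly onto $\rl$ and is asymptotically linear at infinity. It is hence a conformal map from $\Omega$ onto $\HH$.

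Let $\Phi$ be the inverse map. The bounded harmonic functions $\arg\Phi(w)$ and $\int\arg(w-s^\a)\,\mu(ds)$ have the same boundary values on $\rl$, so that they coincide on $\HH$. Their conjugates differ by a constant. Letting $w\to t^\a$ vertically, we see that $U(t)-\log|\gamma(t)|$ is constant on $[0,1]$. The two properties of $U$ now follow from (\ref{Sym}) and from $|\gamma(1)/\gamma(0)|=\rho$.
\end{proof}

\begin{theo}\label{Rate}
Let $\a\in(0,1)$, and let $\theta$ be the smallest positive zero of $P_{1/\a}(\cos\theta)$. For every $\beta>0$,
$$\lim_{n\to\infty}\;\sup_{x\ge0}\,\bigl|E_{\a,\beta}(-x)-[n/n](-x)\bigr|^{1/n}\;=\;\tan^2(\theta/2).$$
\end{theo}

\begin{proof}
Let $\mu_n=n^{-1}\sum\delta_{t_i}$. By Lemmas \ref{Exact} and \ref{Equi}, it is enough to show that
\begin{equation}\label{Lim}
\frac1n\log\esp_{n,\beta}\Bigl[\exp\Bigl(n\int F\,d\mu_n\Bigr)\Bigr]\;\longrightarrow\;\int F\,d\mu
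\end{equation}
for $F(t)=\log t^\a$ and for $F(t)=\log(1-t^\a)$.

We first show that $\mu_n$ concentrates at $\mu$, following the usual argument of \cite{BAG}. Consider the non-negative kernel
$$K(s,t)\;=\;-\log|t^\a-s^\a|-\log|(1-t)^\a-(1-s)^\a|$$
and the energy $I(\sigma)=\iint K\,d\sigma\,d\sigma$. By Lemma \ref{Equi}, $\int K(s,t)\,\mu(ds)$ is constant on $[0,1]$. Hence $I(\sigma)-I(\mu)=I(\sigma-\mu)$ for every probability $\sigma$ of finite energy, and this is positive for $\sigma\ne\mu$ by (A6). The density of the unordered points is proportional to $\exp(-\sum_{i<j}K(t_i,t_j))\prod t_i^{\beta-1}(1-t_i)^{\a-1}$. By Jensen's inequality with respect to $\mu^{\otimes n}$, the integral of this function is at least $\exp(-n^2I(\mu)/2-O(n))$. Let $\mathcal C$ be a weakly closed set of probabilities not containing $\mu$, and let $I_M$ be the energy for the continuous kernel $\min(K,M)$. By compactness, there are $M,\delta>0$ such that $I_M\ge I(\mu)+2\delta$ on $\mathcal C$. Since $2\sum_{i<j}K(t_i,t_j)\ge n^2I_M(\mu_n)-nM$, the event $\{\mu_n\in\mathcal C\}$ has probability at most $e^{-\delta n^2+O(n)}$.

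The function $F$ is non-positive and upper semi-continuous, so that this estimate gives the upper bound in (\ref{Lim}). For the lower bound, by Jensen's inequality it suffices to prove that $\esp_{n,\beta}[\int F\,d\mu_n]\to\int F\,d\mu$. As $\mu_n\to\mu$ in probability, we only need the uniform integrability of $\log t$ and $\log(1-t)$ for the mean measures $\esp_{n,\beta}[\mu_n]$.

Let $y$ be one of the two coordinates $t^\a$ and $(1-t)^\a$. The other one is $\chi(y)=(1-y^\nu)^\a$, a concave decreasing function. The density of the ordered points $y_1<\cdots<y_n$ is proportional to
$$\prod_{i<j}(y_j-y_i)^2\prod_iy_i^{A-1}(1-y_i)^B\;\times\;\prod_{i<j}\frac{\chi(y_i)-\chi(y_j)}{y_j-y_i}\,\prod_i\left(\frac{1-y_i^\nu}{1-y_i}\right)^B\frac1{1-y_i^\nu},$$
with $(A,B)=(\beta/\a,\a)$ or $(1,\beta)$ respectively. The first part is the density of a Jacobi ensemble, and the second part increases in each variable. By (A4), the expectation of $n^{-1}\sum\log^+(\epsilon/y_i)$ is at most its value for the Jacobi ensemble. By (A6), the latter converges to the integral of $\log^+(\epsilon/y)$ for the arcsine law, because $\log^+(\epsilon/y)+\log y$ is continuous on $[0,1]$. This integral tends to zero with $\epsilon$, which gives the uniform integrability.
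\end{proof}

\begin{rem}
The rate does not depend on $\beta$, and it is algebraic when $1/\a$ is an integer. It equals $2-\sqrt3$ for $\a=1/2$, which covers the function $e^{x^2}{\rm erfc}(x)$, and $4-\sqrt{15}$ for $\a=1/3$.
\end{rem}

\appendix
\section*{Appendix}

We state here the classical results used above.

\medskip

\noindent(A1) For $\a\in(0,1)$ and $c\ge\a$, the function $x\mapsto E_{\a,c}(-x)$ is CM - see Chapter 4 in \cite{GKMR} or Section 2 in \cite{BS}. It is thus the Laplace transform of a positive measure, which is not concentrated at zero, and all the derivatives of $E_{\a,c}$ are positive on $(-\infty,0]$.

\medskip

\noindent(A2) If a real sequence $a_0,\ldots,a_n$ has at most $H$ sign changes, then so has $\sum a_jt^{\a j}$ on $(0,\infty)$, by Descartes' rule. The Mellin transform does not increase the number of sign changes, and hence the same is true of
$$x\;\mapsto\;\sum_ja_j\,\Ga(1+x+\a j)\;=\;\int_0^\infty t^xe^{-t}\sum_ja_jt^{\a j}\,dt$$
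on $(-1,\infty)$. See Part V, Chapter 1 in \cite{PS}.

\medskip

\noindent(A3) Andr\'eief's identity states that, if the products $f_ig_j$ are $\sigma$-integrable, then
$$\det\Bigl(\int f_i\,g_j\,d\sigma\Bigr)_{i,j}\;=\;\int_{t_1<\cdots<t_n}\det(f_i(t_l))_{i,l}\,\det(g_j(t_l))_{j,l}\;\sigma(dt_1)\cdots\sigma(dt_n).$$

\medskip

\noindent(A4) Let $W$ be a probability density on $(0,1)^n$ such that $W(s\vee t)W(s\wedge t)\ge W(s)W(t)$. The FKG inequality states that $\esp[FG]\le\esp[F]\,\esp[G]$ whenever $F\ge0$ increases and $G\ge0$ decreases in each variable \cite{KR}. The condition on $W$ is stable under products. It holds for non-negative functions of one variable, and for $(g(t_j)-g(t_i))_+$ with $g$ increasing. It is therefore satisfied by (\ref{Gas}) and by the ordered Jacobi ensemble.

\medskip

\noindent(A5) The Mehler-Dirichlet formula, which is (14.12.1) in \cite{NIST}, reads
$$P_\nu(\cos\theta)\;=\;\frac2\pi\int_0^\theta\frac{\cos((\nu+1/2)\phi)}{\sqrt{2\cos\phi-2\cos\theta}}\,d\phi,\qquad0<\theta<\pi.$$

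\medskip

\noindent(A6) The difference of two distinct compactly supported probabilities with finite logarithmic energy has positive logarithmic energy - see Lemma I.1.8 in \cite{ST}. For the Jacobi ensemble, with density proportional to $\prod_{i<j}(y_j-y_i)^2\prod y_i^{A-1}(1-y_i)^B$ and $A,B>0$ fixed, the mean empirical measure converges weakly to the arcsine law on $[0,1]$, as follows from Theorem 8.21.8 in \cite{Sz}. Moreover, differentiating Selberg's integral (Section 5.14 in \cite{NIST}) with respect to $A$ gives
$$\frac1n\,\esp\Bigl[\sum_i\log y_i\Bigr]\;=\;\frac1n\sum_{j=0}^{n-1}\Bigl(\frac{\Ga'}{\Ga}(A+j)-\frac{\Ga'}{\Ga}(A+B+n+j)\Bigr)\;\longrightarrow\;-\log4\;=\;\int_0^1\frac{\log y\;dy}{\pi\sqrt{y(1-y)}}\cdot$$

\end{document}
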